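\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,fullpage,times}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dg}{\dagger}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{All $N$-soliton solutions and all their limits for the defocusing nonlinear
Schr\"odinger equation with local and nonlocal nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
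The soliton solutions of the defocusing nonlinear Schr\"odinger equation with local and nonlocal nonlinearities are classified under non-zero boundary conditions, together with their limits as the number of solitons tends to infinity. First, the discrete eigenvalues and the constrained norming constants are replaced by the Schur parameters of an analytic function in the unit disk $\DD$. Then, the inverse problem is solved in closed form for every finite or infinite parameter sequence, and the solution is proved to be free of singularities. The regular $N$-soliton solutions, with no restriction on the multiplicities of the eigenvalues, are in one-to-one correspondence with the points of $\DD^N\times\partial\DD$ and are given by a single determinant formula. Further, the infinite sequences are shown to give all the remaining limits of soliton solutions. The resulting family is compact, it is characterized by a spectral condition on the initial value, and truncation of the parameters converges exponentially fast on bounded sets. As examples, a regular double-pole soliton is obtained, and unstable counter-propagating plane waves and rogue waves are shown to be limits of solitons on the constant background.
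\end{abstract}

\section{Introduction}

Integrable equations that couple a field at the points $x$ and $-x$ have been widely studied since the work of Ablowitz and Musslimani~\cite{AM}. A model of this kind with a direct physical meaning is Yang's nonlinear Schr\"odinger (NLS) equation with local and nonlocal nonlinearities~\cite{Yang}. It describes the solutions of the Manakov system~\cite{Manakov} whose two components are mirror images of each other. We consider its defocusing case
\begin{equation}\label{NLS}
\mi q_t(x,t)+q_{xx}(x,t)-2q(x,t)\big(|q(x,t)|^2+|q(-x,t)|^2-1\big)=0,
\end{equation}
whose solitons obey the non-zero boundary condition (NZBC)
\begin{equation}\label{NZBC}
\lim_{x\to\pm\infty}q(x,t)=q_\pm,\qquad |q_+|^2+|q_-|^2=1.
\end{equation}
Any other background intensity is reduced to $1$ by scaling, and the linear term in Eq.~\eqref{NLS} can be removed by a time-dependent phase factor.

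The inverse scattering transform (IST) for the defocusing Manakov system under NZBC was developed in Refs.~\cite{PAB,BK}, and Ref.~\cite{BK} also treats double zeros of the scattering coefficients. The symmetries that parity imposes on the scattering data were studied in Ref.~\cite{ABP}, and long-time asymptotics were obtained in Ref.~\cite{GZW}. For Eq.~\eqref{NLS}, Xu, Xu and Li~\cite{XXL} formulated the IST as a Riemann--Hilbert problem. Their Theorem~5.1 is a determinant formula for the $N$-soliton solutions, which consist of dark and beating solitons. It assumes that the zeros of the scattering coefficients are simple and finite in number. Its norming constants satisfy constraints involving the whole discrete spectrum. It also produces singular functions, and regularity is examined there only for $N\le 2$.

The limit $N\to\infty$ is well understood for scalar equations. For the Korteweg--de Vries equation we refer to Refs.~\cite{Mar,GKZ}. Lundina and Marchenko~\cite{LM} proved that the dark multi-solitons of the scalar NLS equation have uniformly bounded derivatives, so that their closure is compact. Following Ref.~\cite{HMR}, Remling and Zeng~\cite{RZ} parametrized the $2\times2$ Dirac operators that are reflectionless outside an interval by one Herglotz function, and derived sharp bounds for the potentials. Scalar dark soliton gases were recently analyzed in Refs.~\cite{BWYZ,YGC}. In these problems the discrete eigenvalues lie in a real interval. For Eq.~\eqref{NLS} they range over a two-dimensional region and may be multiple. To our knowledge, the limits of its $N$-soliton solutions have not been described.

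In this paper, we remove the above restrictions of Ref.~\cite{XXL} and determine all these limits. Our spectral data are the sequences $\alpha=(\alpha_0,\alpha_1,\dots)$ in
\begin{equation}\label{Aset}
\mathcal A=\bigcup_{0\le N\le\infty}\mathcal A_N,\qquad
\mathcal A_N=\DD^N\times\partial\DD\quad(N<\infty),\qquad
\mathcal A_\infty=\DD\times\DD\times\cdots,
\end{equation}
where $\DD$ is the open unit disk. To each $\alpha\in\mathcal A$ we attach an explicit global solution $q_\alpha$ of Eq.~\eqref{NLS} (Theorem~\ref{thInv}). We prove that $\alpha\mapsto q_\alpha$ maps $\mathcal A_N$ bijectively onto the set of all regular $N$-soliton solutions, multiple zeros included (Theorem~\ref{thSol}). We then prove that it maps $\mathcal A$ bijectively onto the set of all limits of soliton solutions, and we characterize that set spectrally (Theorem~\ref{thLim}). The limits need not satisfy NZBC~\eqref{NZBC}, and some of them are rogue waves (Proposition~\ref{prRW}).

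Several of our tools are borrowed. The idea of joining the two half-line Weyl functions into one analytic function comes from Refs.~\cite{Mar,HMR,RZ}. The Schur algorithm and its realization by a chain of unitary $2\times2$ blocks are classical~\cite{Schur,FKK}, and we adapt them to the parity symmetry. Matrix exponentials and $(x,t)$-dependent realizations have been used to build solutions of the scalar NLS equation~\cite{ADM,Mel}. The step that makes the present problem tractable is a pair of commuting flows that keep the realization isometric. It gives regularity and estimates for all $N\le\infty$ at once.

The paper is arranged as follows. Section~\ref{sec2} treats the direct problem and introduces the Schur parameters, and Section~\ref{sec3} solves the inverse problem. Section~\ref{sec4} classifies the $N$-soliton solutions, and Section~\ref{sec5} describes their limits. Section~\ref{sec6} contains the conclusions. The proofs are given in the appendices.

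\section{Direct scattering}\label{sec2}

In this section, we recall the Lax pair and the Jost eigenfunctions, and then introduce spectral data that do not refer to any boundary condition. An asterisk denotes the complex conjugate and a dagger the adjoint. We write $\|\cdot\|$ for the Euclidean or operator norm, and $\CC^\pm=\{z:\pm\Im z>0\}$.

\subsection{Lax pair}

We split $q$ into its even and odd parts:
\begin{equation}\label{udef}
u=\begin{pmatrix}u_1\\u_2\end{pmatrix}
=\frac1{\sqrt2}\begin{pmatrix}q(x,t)+q(-x,t)\\ q(x,t)-q(-x,t)\end{pmatrix},
\qquad q=\frac{u_1+u_2}{\sqrt2}.
\end{equation}
Then $\|u\|^2=|q(x,t)|^2+|q(-x,t)|^2$, and Eq.~\eqref{NLS} is equivalent to
\begin{equation}\label{Man}
\mi u_t+u_{xx}+2(1-\|u\|^2)u=0,\qquad u(-x,t)=\sigma u(x,t),\qquad \sigma=\diag(1,-1).
\end{equation}
The first equation is the Manakov system, which is invariant under constant unitary transformations of $u$. Its Lax pair is
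\begin{subequations}\label{Lax}
\begin{align}
&\psi_x=X\psi,\qquad X=-\mi k\sigma_3+Q,\qquad
Q=\begin{pmatrix}0&u\\u^\dg&0\end{pmatrix},\qquad \sigma_3=\diag(1,1,-1),\label{Laxx}\\
&\psi_t=\big[2kX+\mi\sigma_3(Q_x-Q^2+I)\big]\psi.\label{Laxt}
\end{align}
\end{subequations}
We use the uniformization variable $z$ and its reciprocal $\zeta$:
\begin{equation}
k=\tfrac12(z+z^{-1}),\qquad \lambda=\tfrac12(z-z^{-1}),\qquad \zeta=z^{-1}.
\end{equation}
The map $\zeta\mapsto k$ sends $\DD\setminus\{0\}$ conformally onto $\Omega=\CC\setminus[-1,1]$. For $|z|>1$, the numbers $\Im k$ and $\Im z$ have the same sign. Time is fixed and omitted in the rest of this section.

\subsection{Jost eigenfunctions under NZBC}

Suppose that $q$ is continuous and satisfies~\eqref{NZBC} and
\begin{equation}\label{mom}
(1+|x|)(q-q_\pm)\in L^1(\R_\pm).
\end{equation}
Let $u_\pm$ be the limits of $u$. We need only the third Jost eigenfunctions, that is, the solutions of Eq.~\eqref{Laxx} with
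\begin{equation}\label{Jost}
\phi_\pm(x,z)=e^{\mi\lambda x}\big(v_\pm+o(1)\big),\quad x\to\pm\infty,\qquad
v_\pm=\begin{pmatrix}-\mi u_\pm/z\\1\end{pmatrix}.
\end{equation}
They have the following standard properties (see Appendix~\ref{A1}).

\begin{lemma}\label{leJost}
The function $\phi_\pm(x,\cdot)$ is analytic in $\CC^\pm$ and continuous on $\overline{\CC^\pm}\setminus\{0\}$, and~\eqref{Jost} holds on the latter set. Moreover, $z\phi_\pm(0,z)\to(-\mi u_\pm^T,0)^T$ as $z\to0$ in $\overline{\CC^\pm}$.
\end{lemma}

For real $z\ne0,\pm1$, let $a_{13},a_{23},a_{33}$ be the coefficients of $\phi_-$ in the Jost basis at $+\infty$, whose third member is $\phi_+$. We take three facts from Ref.~\cite{XXL}, Section~2 (see also Ref.~\cite{BK}). The coefficient $a_{33}$ extends analytically to $\CC^-$. The discrete eigenvalues are given by the zeros of $a_{11}(z)=a_{33}(1/z)$ in $\CC^+$. Both reflection coefficients vanish identically if and only if $a_{13}=a_{23}\equiv0$.

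\begin{definition}\label{defSol}
A continuous potential satisfying~\eqref{NZBC} and~\eqref{mom} is reflectionless if $\phi_-=a_{33}\phi_+$ for all real $z\neq0,\pm1$. An $N$-soliton solution is a $C^\infty$ solution of Eq.~\eqref{NLS} on $\R^2$ that is reflectionless at every $t$, and for which $a_{11}$ has $N$ zeros in $\CC^+$ counted with multiplicity.
\end{definition}

\subsection{Weyl eigenfunction and its symmetry}

Now let $q$ be any continuous function on $\R$. Every solution of Eq.~\eqref{Laxx} satisfies
\begin{equation}\label{flux}
(\psi^\dg\sigma_3\psi)_x=2\,\Im k\,\|\psi\|^2.
\end{equation}
Hence, for $\pm\Im k>0$,
\begin{equation}\label{sign}
\psi\in L^2(\R_\pm)\quad\Longleftrightarrow\quad \psi^\dg\sigma_3\psi\le0\ \text{ on }\R.
\end{equation}
Indeed, if $\psi\in L^2(\R_\pm)$, then the monotone function $\psi^\dg\sigma_3\psi$ is integrable on $\R_\pm$, so it increases to $0$ as $x\to\pm\infty$. The converse follows by integrating~\eqref{flux}. Such a Weyl eigenfunction is unique up to a factor, because a two-dimensional space of initial values contains a non-zero vector with $\psi_3=0$.

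\begin{definition}\label{defGR}
A continuous potential $q$ is generalized reflectionless if Eq.~\eqref{Laxx} has a solution $\psi(x,k)\not\equiv0$ that is analytic in $k\in\Omega$ and belongs to $L^2(\R_\pm)$ for $\pm\Im k>0$.
\end{definition}

In other words, the right and left Weyl eigenfunctions continue each other across $\R\setminus[-1,1]$. We introduce the symmetric Schur class
\begin{equation}
\mathcal S=\big\{F=(f,g)^T:\DD\to\CC^2\ \text{analytic}:\ \|F\|\le1,\ f\text{ even},\ g\text{ odd}\big\}.
\end{equation}
By Montel's theorem, $\mathcal S$ is compact for locally uniform convergence. The next result is proved in Appendix~\ref{A2}.

\begin{proposition}\label{prDir}
If $q$ is generalized reflectionless, then $(\psi_1,\psi_2)^T=-\mi\zeta F(x,\zeta)\psi_3$, where $F$ is analytic in $\zeta\in\DD$, $\|F\|\le1$, and
\begin{equation}\label{Ric}
\mi F_x=\frac{F-u}{\zeta}+\zeta(1-u^\dg F)F,\qquad F(x,0)=u(x).
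\end{equation}
The spectral function $F(0,\cdot)$ belongs to $\mathcal S$ and determines $q$ uniquely.
\end{proposition}

For the Taylor coefficients of $F=\sum_{j\ge0}c_j(x)\zeta^j$, Eq.~\eqref{Ric} reads
\begin{equation}\label{rec}
\mi c_{j,x}=c_{j+1}+c_{j-1}-\sum_{l+m=j-1}(c_0^\dg c_l)\,c_m,\qquad c_0=u,\quad c_{-1}=0.
\end{equation}

\subsection{Schur parameters}

Given $F=(f_0,g_0)^T\in\mathcal S$, we set $\alpha_j=f_j(0)$ and $r_j=\sqrt{1-|\alpha_j|^2}$. We stop if $|\alpha_j|=1$, and otherwise continue with
\begin{equation}\label{fw}
f_{j+1}=\frac{r_jg_j}{\zeta(1-\alpha_j^*f_j)},\qquad
g_{j+1}=\frac{f_j-\alpha_j}{\zeta(1-\alpha_j^*f_j)}.
\end{equation}
The two components change places at each step, so that $f_{j+1}$ is again even and $g_{j+1}$ odd. The inverse step is
\begin{equation}\label{bw}
f_j=\frac{\alpha_j+\zeta g_{j+1}}{1+\alpha_j^*\zeta g_{j+1}},\qquad
g_j=\frac{r_j\zeta f_{j+1}}{1+\alpha_j^*\zeta g_{j+1}}.
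\end{equation}
In Appendix~\ref{A3} we prove the following version of Schur's theorem.

\begin{lemma}\label{leSchur}
The algorithm~\eqref{fw} defines a bijection from $\mathcal S$ onto $\mathcal A$. Denote its inverse by $\alpha\mapsto F_\alpha$. If $\alpha$ and $\beta$ have the same first $m$ entries, then $F_\alpha-F_\beta=O(\zeta^m)$. The sequence $\alpha$ is finite if and only if $F_\alpha$ is rational and $\|F_\alpha\|=1$ on $\partial\DD$.
\end{lemma}

\section{Inverse problem}\label{sec3}

In this section, we build an isometry from $\alpha\in\mathcal A_N$, $0\le N\le\infty$, let it evolve in $x$ and $t$, and recover the solution from it.

\subsection{Isometric realization}

Let $\mathcal H=\CC^N$, or $\mathcal H=\ell^2$ if $N=\infty$, with coordinates numbered from $1$. For a finitely supported sequence $(p_j)_{0\le j\le N}$, put $E_j=0$ beyond its support and solve backwards
\begin{equation}\label{chain}
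\begin{pmatrix}E_j\\h_{j+1}\end{pmatrix}
=\begin{pmatrix}\alpha_j&r_j\\r_j&-\alpha_j^*\end{pmatrix}
\begin{pmatrix}p_j\\E_{j+2}\end{pmatrix}.
\end{equation}
If $N<\infty$, then $r_N=0$ and so $h_{N+1}=0$. The matrices in~\eqref{chain} are unitary, and summation over $j$ gives $|E_0|^2+|E_1|^2+\sum|h_j|^2=\sum|p_j|^2$. Therefore the map
$(p_1,p_2,\dots;p_0)\mapsto(h_1,h_2,\dots;E_0,E_1)$ extends to an isometry
\begin{equation}
U_\alpha=\begin{pmatrix}A_0&B_0\\C_0&D_0\end{pmatrix}:\ \mathcal H\oplus\CC\to\mathcal H\oplus\CC^2.
\end{equation}
It has the following properties (see Appendix~\ref{B1}).

\begin{lemma}\label{leReal}
We have $F_\alpha(\zeta)=D_0+\zeta C_0(I-\zeta A_0)^{-1}B_0$. With $J=\diag((-1)^j)$ on $\mathcal H$,
\begin{equation}\label{par0}
\diag(-J,\sigma)\,U_\alpha\diag(J,1)=U_\alpha.
\end{equation}
If $N<\infty$, then $B_0,A_0B_0,\dots,A_0^{N-1}B_0$ span $\mathcal H$.
\end{lemma}

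\subsection{Evolution in $x$ and $t$}

For an operator $U$ with blocks $A,B,C,D$, we consider the ordinary differential equations
\begin{equation}\label{flow}
\mi U_x=UK_1,\quad \mi U_t=UK_2,\qquad
K_1=\begin{pmatrix}0&B\\B^\dg&0\end{pmatrix},\quad
K_2=\begin{pmatrix}BB^\dg&AB\\B^\dg A^\dg&-B^\dg B\end{pmatrix}.
\end{equation}
In block form they are
\begin{equation}\label{blocks}
\begin{aligned}
\mi A_x&=BB^\dg,&\qquad \mi A_t&=ABB^\dg+BB^\dg A^\dg,\\
\mi B_x&=AB,& \mi B_t&=A^2B-\|B\|^2B,\\
\mi C_x&=DB^\dg,& \mi C_t&=CBB^\dg+DB^\dg A^\dg,\\
\mi D_x&=CB,& \mi D_t&=CAB-\|B\|^2D.
\end{aligned}
\end{equation}
Since $K_1$ and $K_2$ are self-adjoint, the size of $U$ cannot change. This leads to the next two results, which are proved in Appendix~\ref{B2}.

\begin{proposition}\label{prFlow}
Eqs.~\eqref{flow} with $U(0,0)=U_\alpha$ have a unique smooth solution on $\R^2$, and $U(x,t)$ is an isometry. The operators
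\begin{equation}\label{cons}
S=A+A^\dg,\qquad G=AA^\dg+BB^\dg,\qquad \Gamma=CA^\dg+DB^\dg
\end{equation}
do not depend on $x$ and $t$. The vector $u=D$ satisfies~\eqref{Man}. The function $F=D+\zeta C(I-\zeta A)^{-1}B$ satisfies $\|F\|\le1$ in $\DD$ and solves Eq.~\eqref{Ric}.
\end{proposition}

\begin{lemma}\label{leStrip}
For real $x_0,t_0,a,b$ with $|a|+|b|=1$, the function $\tau\mapsto u(x_0+a\tau,t_0+b\tau)$ extends analytically to the strip $|\Im\tau|<1/16$, where $\|u\|\le2$.
\end{lemma}

\subsection{Reconstruction formula}

We denote by $q_\alpha=(u_1+u_2)/\sqrt2$ the solution of Eq.~\eqref{NLS} given by Proposition~\ref{prFlow}. To write it explicitly, we compute $S,G,\Gamma$ from $U_\alpha$ and define $Y:\mathcal H\to\mathcal H$ and $Z:\mathcal H\to\CC^2$ by
\begin{equation}\label{YZ}
\begin{pmatrix}Y\\Z\end{pmatrix}
=\begin{pmatrix}I&A_0&0\\0&-C_0&I\end{pmatrix}
e^{\mi(xM+tM^2)}\begin{pmatrix}I\\0\\0\end{pmatrix},\qquad
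M=\begin{pmatrix}0&-G&0\\I&S&0\\0&\Gamma&0\end{pmatrix},
\end{equation}
where $M$ is a bounded operator on $\mathcal H\oplus\mathcal H\oplus\CC^2$. The proof of the following theorem is in Appendix~\ref{B3}.

\begin{theorem}\label{thInv}
\emph{(i)} For every $\alpha\in\mathcal A$, the operator $Y(x,t)$ is invertible at all $(x,t)\in\R^2$, and
\begin{equation}\label{qform}
q_\alpha(x,t)=\frac1{\sqrt2}\Big[\alpha_0+(1,1)\,Z(x,t)\,Y(x,t)^{-1}B_0\Big].
\end{equation}
This solution is real analytic on $\R^2$ and satisfies
\begin{equation}\label{bound}
|q(x,t)|^2+|q(-x,t)|^2+|q_x(x,t)|^2+|q_x(-x,t)|^2\le1.
\end{equation}

\emph{(ii)} The map $\alpha\mapsto q_\alpha(\cdot,0)$ is a bijection from $\mathcal A$ onto the set of generalized reflectionless potentials, and the spectral function of $q_\alpha(\cdot,0)$ is $F_\alpha$.

\emph{(iii)} The functions $q_\alpha$ are exactly the $C^\infty$ solutions of Eq.~\eqref{NLS} on $\R^2$ that are generalized reflectionless at every $t$.
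\end{theorem}

\section{$N$-soliton solutions in the reflectionless case}\label{sec4}

In this section, we identify the solutions given by finite sequences, and then work out the cases $N=1$ and $N=2$.

\subsection{Classification and determinant representation}

\begin{theorem}\label{thSol}
Every reflectionless potential has finitely many discrete eigenvalues. For each finite $N$, the map $\alpha\mapsto q_\alpha$ is a bijection from $\DD^N\times\partial\DD$ onto the set of all $N$-soliton solutions of Eq.~\eqref{NLS}. These solutions are
\begin{equation}\label{det}
q_\alpha=\frac{1}{\sqrt2\,\det Y}\det\begin{pmatrix}Y&B_0\\-(1,1)Z&\alpha_0\end{pmatrix},\qquad
|q_\alpha(x,t)|^2+|q_\alpha(-x,t)|^2=1-\partial_x^2\log\det Y,
\end{equation}
and $\det Y$ has no zeros on $\R^2$. At each $t$ the limits $q_\pm$ are approached exponentially fast. They are independent of $t$ and satisfy $q_-=(-1)^Nq_+$.

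The polynomial $\det(\eta^2I-\eta S+G)$ has exactly $N$ roots $\eta_1,\dots,\eta_N$ in $\CC^-$, counted with multiplicity. They satisfy $|\eta_j|\le1$, and
\begin{equation}\label{a11}
a_{11}(z)=\prod_{j=1}^N\frac{1-\eta_jz}{1-\eta_j^*z}.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{C1}. The relation $q_-=(-1)^Nq_+$ was found in Ref.~\cite{XXL} for simple zeros. Formula~\eqref{a11} shows, for every $N$, that a regular soliton solution has no zero of $a_{11}$ inside the unit circle.

\begin{remark}
Put $\Theta=(f+g)/\sqrt2$. The condition $\|F\|=1$ on $\partial\DD$ becomes $|\Theta(\zeta)|^2+|\Theta(-\zeta)|^2=1$, which is the quadrature mirror condition of signal processing~\cite{Vai}. By Lemma~\ref{leSchur} and Theorem~\ref{thSol}, the soliton solutions of Eq.~\eqref{NLS} are therefore in bijection with the stable rational quadrature mirror filters.
\end{remark}

\subsection{One- and two-soliton solutions}

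\textbf{Case 4.1} $N=1$. Here $A_0=0$, $B_0=r_0$, $C_0=(0,\alpha_1)^T$ and $Y=e^{-\mi r_0^2t}\cosh(r_0x)$, so that
\begin{equation}
q=\frac1{\sqrt2}\Big[\alpha_0\,e^{\mi r_0^2t}\sech(r_0x)-\mi\alpha_1\tanh(r_0x)\Big].
\end{equation}
This is the dark soliton of Ref.~\cite{XXL} if $\alpha_0=0$, and its beating soliton otherwise. Equality holds in~\eqref{bound} at $x=0$, so that bound is sharp.

\medskip\noindent
\textbf{Case 4.2} $N=2$. Eq.~\eqref{chain} gives
\begin{equation}
A_0=\begin{pmatrix}0&-\alpha_0^*\alpha_2\\r_1&0\end{pmatrix},\quad
B_0=\begin{pmatrix}r_0\\0\end{pmatrix},\quad
C_0=\begin{pmatrix}0&r_0\alpha_2\\\alpha_1&0\end{pmatrix},\quad G=\diag(1,r_1^2).
\end{equation}
With $d=|r_1-\alpha_0^*\alpha_2|$, the polynomial in Theorem~\ref{thSol} is $(\eta^2+1)(\eta^2+r_1^2)-d^2\eta^2$. Hence
\begin{equation}
2\eta_{1,2}=\pm\sqrt{d^2-(1-r_1)^2}-\mi\sqrt{(1+r_1)^2-d^2}.
\end{equation}
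For $d>1-r_1$ the eigenvalues form a mirror pair, which lies on the unit circle exactly when $\alpha_1=0$. For $d<1-r_1$ they are distinct and purely imaginary. These are the spectra of Cases~5.3--5.5 in Ref.~\cite{XXL}.

On the boundary $d=1-r_1$ the coefficient $a_{11}$ has a double zero at $\mi/\sqrt{r_1}$, which is excluded in that reference. For example, $\alpha=(0,\sqrt3/2,1)$ gives the regular double-pole soliton
\begin{equation}
q=\frac{\xi^2+t^2-2\mi t-3\sinh^2\xi-\mi\sqrt6\,e^{\mi t/2}\big[\xi\cosh\xi+(1-\mi t)\sinh\xi\big]}
{\sqrt2\,\big(3\cosh^2\xi+1+\xi^2+t^2\big)},\qquad \xi=\frac{x}{\sqrt2}.
\end{equation}

\section{Limits of $N$-soliton solutions}\label{sec5}

In this section, we describe the closure of the set of soliton solutions and exhibit some of its members. The proofs are in Appendices~\ref{C2} and~\ref{C3}.

\subsection{Characterization of the limits}

For $\alpha\in\mathcal A_\infty$, we define the truncation $\alpha^{[N]}=(\alpha_0,\dots,\alpha_{N-1},1)\in\mathcal A_N$. The space $C^\infty(\R^2)$ carries the topology of locally uniform convergence of all derivatives.

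\begin{theorem}\label{thLim}
For a function $q$ on $\R^2$, the following statements are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $q$ is the pointwise limit of a sequence of soliton solutions of Eq.~\eqref{NLS}, with arbitrary numbers of solitons;
\item[\emph{(b)}] $q$ is given by formula~\eqref{qform} for some $\alpha\in\mathcal A$, which is then unique;
\item[\emph{(c)}] $q$ is a real analytic solution of Eq.~\eqref{NLS} and $q(\cdot,0)$ is generalized reflectionless.
\end{enumerate}
The set $\mathcal K$ of these functions is compact in $C^\infty(\R^2)$, and $F_\alpha\mapsto q_\alpha$ is a homeomorphism from $\mathcal S$ onto $\mathcal K$. For $\alpha\in\mathcal A_\infty$ and $N\geq1$, the $N$-soliton solutions $q_{\alpha^{[N]}}$ satisfy
\begin{equation}\label{rate}
\big|q_\alpha(x,t)-q_{\alpha^{[N]}}(x,t)\big|\le4\Big[\tanh\big(4\pi(|x|+|t|)\big)\Big]^{N/2}.
\end{equation}
\end{theorem}

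Under NZBC, the criterion can be read off from the scattering matrix.

\begin{corollary}\label{coLim}
A continuous potential satisfying~\eqref{NZBC} and~\eqref{mom} is the initial value of a member of $\mathcal K$ if and only if $a_{13}(z)=a_{23}(z)=0$ for all real $z$ with $|z|>1$.
\end{corollary}

\subsection{Plane waves and rogue waves}

For $a,\kappa>0$, Eq.~\eqref{NLS} has the solution
\begin{equation}\label{pw}
q_{\rm pw}=a\,e^{\mi(\kappa x-\omega t)},\qquad \omega=\kappa^2+4a^2-2.
\end{equation}
It corresponds to two counter-propagating plane waves of the Manakov system. If $\kappa^2<2a^2$, they are modulationally unstable and support rogue waves~\cite{Bar}. The parity-symmetric rogue wave is
\begin{equation}\label{rw}
q_{\rm rw}=q_{\rm pw}\bigg[1-\frac{4\nu^2}{\kappa^2+\nu^2}\,
\frac{1-2\mi\kappa x+4\mi\nu^2t}{1+4\nu^2x^2+16\nu^4t^2}\bigg],\qquad
\nu^2=a\sqrt{a^2+4\kappa^2}-a^2-\kappa^2>0.
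\end{equation}

\begin{proposition}\label{prRW}
Let
\begin{equation}
k_c=\frac12\min_{w>\kappa}\Big(w+\frac{a^2}{w+\kappa}+\frac{a^2}{w-\kappa}\Big).
\end{equation}
The plane wave~\eqref{pw} belongs to $\mathcal K$ if and only if $k_c\le1$. If $k_c\le1$ and $\kappa^2<2a^2$, then the rogue wave~\eqref{rw} belongs to $\mathcal K$ as well.
\end{proposition}

Taking $w=\kappa+\sqrt2a$ gives $k_c\le\sqrt2a+\kappa/2$. Thus both conditions hold, for instance, at $a=\kappa=1/2$. By~\eqref{rate}, an $N$-soliton solution on the constant background then reproduces the rogue wave on any bounded region, with an error that is exponentially small in $N$.

\section{Conclusions}\label{sec6}

We have constructed a bijective spectral transform for the closure of the soliton solutions of Eq.~\eqref{NLS}. Its data are free Schur parameters, and its inverse is the explicit formula~\eqref{qform}. Finite sequences give each regular $N$-soliton solution exactly once, with no assumption on multiplicities and no constraint to be solved. Infinite sequences give all the other limits, among them unstable plane waves and rogue waves.

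The transform does not cover general radiation: by Corollary~\ref{coLim}, a potential with $a_{13}$ or $a_{23}$ non-zero somewhere on $|z|>1$ is not a limit of solitons on this background. The convergence in~\eqref{rate} is local in $(x,t)$, and we have not optimized its constants. It would be interesting to read the behavior of $q_\alpha$ at large $x$ and $t$ from the tail of $\alpha$.

\appendix

\section{Direct scattering}

\subsection{Proof of Lemma~\ref{leJost}}\label{A1}

We treat $\phi_+$, the other case being symmetric. Let $X_+$ and $Q_+$ be the limits of $X$ and $Q$ at $+\infty$. For $z\in\overline{\CC^+}\setminus\{0\}$ we have $\Im\lambda\ge0$, and $\mu=e^{-\mi\lambda x}\phi_+$ is defined by
\begin{equation}\label{Vol}
\mu(x)=v_+-\int_x^\infty \mathcal G(y-x)\big(Q(y)-Q_+\big)\mu(y)\,dy,\qquad
\mathcal G(\tau)=e^{(\mi\lambda-X_+)\tau}.
\end{equation}
On the plane $\Pi$ spanned by $(u_+^T,0)^T$ and $(0,0,1)^T$ we have $X_+^2=-\lambda^2$, so
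\[
\mathcal G(\tau)=e^{\mi\lambda\tau}\Big(\cos\lambda\tau-X_+\frac{\sin\lambda\tau}{\lambda}\Big)\ \text{ on }\Pi,\qquad
\mathcal G(\tau)=e^{\mi z\tau}\ \text{ on }\Pi^\perp .
\]
Hence $\|\mathcal G(\tau)\|\le \mathrm{const}\,(1+\tau)$ for $\tau\ge0$, locally uniformly in $z$. By~\eqref{mom}, the Neumann series of~\eqref{Vol} converges uniformly for $x\ge0$ and locally uniformly in $z$. This gives analyticity, continuity and~\eqref{Jost}. The solution extends to $x<0$ by Eq.~\eqref{Laxx}.

As $z\to0$ we have $X_+/\lambda=\mi\sigma_3+O(z)$. Thus $\mathcal G$ is uniformly bounded, and it maps $(0,0,1)^T$ to $e^{2\mi\lambda\tau}(0,0,1)^T+O(z)$. The function $z(\mu-v_+)$ satisfies a Volterra equation with the same kernel and the free term
\[
\mi\,(0,0,1)^T\int_x^\infty e^{2\mi\lambda(y-x)}\big(u(y)-u_+\big)^\dg u_+\,dy+O(z).
\]
Since $|\lambda|\to\infty$ with $\Im\lambda\ge0$, this term tends to $0$ uniformly in $x\ge0$ by the Riemann--Lebesgue lemma. Therefore $z(\mu-v_+)\to0$.

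\subsection{Proof of Proposition~\ref{prDir}}\label{A2}

By~\eqref{sign} and continuity, $\psi^\dg\sigma_3\psi\le0$ for all $x\in\R$ and $k\in\Omega$. So $s=(\psi_1,\psi_2)^T/\psi_3$ is defined and satisfies $\|s\|\le1$, except at the isolated values of $k$ where $\psi(\cdot,k)\equiv0$. These singularities are removable. Replacing $\psi$ by the solution with initial value $(s(0,k)^T,1)^T$, we may assume that $\psi_3$ never vanishes. Eq.~\eqref{Laxx} then gives
\begin{equation}\label{sRic}
s_x=u-\mi(\zeta+\zeta^{-1})s-(u^\dg s)s,\qquad 0<|\zeta|<1.
\end{equation}
Being bounded, $s$ is analytic at $\zeta=0$, and by Cauchy's formula so is $s_x$. The right-hand side of~\eqref{sRic} can thus have no pole, which means that $s=0$ at $\zeta=0$. By the Schwarz lemma, $s=-\mi\zeta F$ with $\|F\|\le1$. Letting $\zeta\to0$ in~\eqref{sRic} gives $F(x,0)=u(x)$, and~\eqref{sRic} becomes Eq.~\eqref{Ric}.

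By~\eqref{rec}, a solution of Eq.~\eqref{Ric} that is analytic in $\DD$ is determined by $u$. Since $u(-x)=\sigma u(x)$, the function $\sigma F(-x,-\zeta)$ is such a solution, so it equals $F(x,\zeta)$. Hence $F(0,\cdot)\in\mathcal S$.

Let $F$ and $\tilde F$ come from two potentials with the same spectral function. Let $n(x)\le2$ be the norm of $F(x,\cdot)-\tilde F(x,\cdot)$ in the Hardy space $H^2(\DD)$. The map $F\mapsto(F-F|_{\zeta=0})/\zeta$ is a contraction of $H^2(\DD)$. Also $\|u-\tilde u\|\le n$, and pointwise
\[
\|(u^\dg F)F-(\tilde u^\dg\tilde F)\tilde F\|\le\|u-\tilde u\|+2\|F-\tilde F\|.
\]
Integration of Eq.~\eqref{Ric} therefore gives $n(x)\le5\,|\int_0^xn(y)\,dy|$. By Gronwall's inequality $n\equiv0$, and so $u=\tilde u$.

\subsection{Proof of Lemma~\ref{leSchur}}\label{A3}

If $|\alpha_j|=1$, the maximum principle gives $(f_j,g_j)\equiv(\alpha_j,0)$. If $|\alpha_j|<1$, then~\eqref{fw} implies
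\begin{equation}\label{id}
1-|\zeta|^2\big(|f_{j+1}|^2+|g_{j+1}|^2\big)=\frac{r_j^2\,(1-|f_j|^2-|g_j|^2)}{|1-\alpha_j^*f_j|^2}.
\end{equation}
By~\eqref{id} and the Schwarz lemma, \eqref{fw} and~\eqref{bw} are mutually inverse bijections between $\{F\in\mathcal S:f(0)=\alpha_j\}$ and $\mathcal S$. Both are continuous for locally uniform convergence.

Induction with~\eqref{bw} shows that $\alpha_0,\dots,\alpha_{m-1}$ determine $F$ up to $O(\zeta^m)$. In particular, the map $F\mapsto\alpha$ is injective. A finite sequence is attained by applying~\eqref{bw} to $(f_N,g_N)=(\alpha_N,0)$. The result is rational, and it has norm $1$ on $\partial\DD$ by~\eqref{id}. For infinite $\alpha$, the functions with parameters $(\alpha_0,\dots,\alpha_{N-1},1)$ are bounded and their Taylor coefficients stabilize. They converge in $\mathcal S$, and the limit has parameters $\alpha$ by the continuity of~\eqref{fw}.

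Finally, let $F=(P_1,P_2)^T/P_3$ have norm $1$ on $\partial\DD$, where the $P_l$ are polynomials of degree at most $m$ and $P_3(0)\ne0$. If $m=0$, then $|\alpha_0|=1$. Suppose that $m\ge1$ and $|\alpha_0|<1$. We have $P_1(0)=\alpha_0P_3(0)$ and $P_2(0)=0$. Comparing the coefficients of $\zeta^m$ in the identity $|P_1|^2+|P_2|^2=|P_3|^2$ on $\partial\DD$, we find that $P_3-\alpha_0^*P_1$ has degree at most $m-1$. By~\eqref{fw} and~\eqref{id}, $(f_1,g_1)^T$ is then a function of the same kind with $m-1$ in place of $m$. So the algorithm terminates.

\section{Inverse problem}

\subsection{Proof of Lemma~\ref{leReal}}\label{B1}

Replacing $p_j$ by $(-1)^jp_j$ in~\eqref{chain} multiplies $E_j$ and $h_{j+1}$ by $(-1)^j$. This is~\eqref{par0}. If $p_j=1$ is the only non-zero entry of $p$, then $h_{j+1}=r_j$, $h_l=0$ for $l>j+1$, and the whole output depends only on $\alpha_0,\dots,\alpha_j$. Hence, for $m\le N$, the last non-zero coordinate of $A_0^{m-1}B_0$ is the $m$th one, which equals $r_0\cdots r_{m-1}$. This proves the spanning property. It also shows that $C_0A_0^{m-1}B_0$ depends only on $\alpha_0,\dots,\alpha_m$. In view of Lemma~\ref{leSchur}, it suffices to prove the formula for $F_\alpha$ when $N<\infty$.

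Fix $\zeta\in\DD\setminus\{0\}$ and put
\[
p_0=1,\qquad p_{j+1}=\frac{\zeta r_jp_j}{1+\alpha_j^*\zeta g_{j+1}}\quad(j<N),\qquad
E_j=f_jp_j\quad (j\le N),\qquad E_{N+1}=E_{N+2}=0.
\]
By~\eqref{bw} and $g_N=0$, we have $g_jp_j=E_{j+1}$ for all $j\le N$. It follows that
\[
E_j=\alpha_jp_j+r_jE_{j+2}\quad(j\le N),\qquad p_{j+1}=\zeta(r_jp_j-\alpha_j^*E_{j+2})\quad(j<N).
\]
This is~\eqref{chain} with $p_{j+1}=\zeta h_{j+1}$. Therefore $h=B_0+\zeta A_0h$ and $F_\alpha=(E_0,E_1)^T=D_0+\zeta C_0h$, as claimed.

\subsection{The two flows}\label{B2}

\textbf{Proof of Proposition~\ref{prFlow}}: The vector fields in~\eqref{flow} are polynomial in $U$ and $U^\dg$. Since $K_l=K_l^\dg$, each flow preserves $UU^\dg$. Thus it preserves $\|U\|$, $G$ and $\Gamma$, and exists globally. It also preserves the relation $U^\dg U=I$, because the derivative of $U^\dg U$ is $\mi[K_l,U^\dg U]$. By~\eqref{blocks}, $A_x$ and $A_t$ are skew-adjoint, so $S$ is constant.

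The flows commute if $\mi K_{1,t}-\mi K_{2,x}=[K_1,K_2]$, where the derivatives are taken along the vector fields. With $b=AB$ and $\rho=\|B\|^2$, Eqs.~\eqref{blocks} give
\[
\mi K_{1,t}=\begin{pmatrix}0&Ab-\rho B\\-(Ab-\rho B)^\dg&0\end{pmatrix},\qquad
\mi K_{2,x}=\begin{pmatrix}bB^\dg-Bb^\dg&Ab+\rho B\\-(Ab+\rho B)^\dg&b^\dg B-B^\dg b\end{pmatrix}.
\]
Their difference is
\[
\begin{pmatrix}Bb^\dg-bB^\dg&-2\rho B\\2\rho B^\dg&B^\dg b-b^\dg B\end{pmatrix}=[K_1,K_2].
\]
Hence the joint solution exists on $\R^2$.

By~\eqref{blocks}, $D_{xx}=-\rho D-CAB$, and so $\mi D_t+D_{xx}=-2\rho D$. The last column of an isometry is a unit vector, so $\rho=1-\|D\|^2$. This is the Manakov system for $u=D$.

The substitution $U\mapsto\diag(-J,\sigma)\,U\diag(J,1)$ replaces $K_1$ and $K_2$ by the conjugates of $-K_1$ and $K_2$ under $\diag(J,1)$. Combined with $x\mapsto-x$, it therefore maps solutions of~\eqref{flow} to solutions. By~\eqref{par0} and uniqueness,
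\begin{equation}\label{par}
D(-x,t)=\sigma D(x,t),\qquad A(-x,t)=-JA(x,t)J.
\end{equation}

Put $h=(I-\zeta A)^{-1}B$. The isometry $U$ maps $(\zeta h;1)$ to $(h;F)$ and $(0;1)$ to $(B;u)$. Comparing inner products, we get
\begin{equation}\label{hid}
1-\|F\|^2=(1-|\zeta|^2)\|h\|^2\ge0,\qquad B^\dg h=1-u^\dg F.
\end{equation}
Differentiation of $h=B+\zeta Ah$ gives $\mi h_x=Ah+\zeta(B^\dg h)h$. Hence
\[
\mi F_x=CB+\zeta(B^\dg h)D+\zeta CAh+\zeta^2(B^\dg h)Ch=Ch+\zeta(B^\dg h)F.
\]
Since $Ch=(F-u)/\zeta$, this is Eq.~\eqref{Ric}.

\medskip\noindent
\textbf{Proof of Lemma~\ref{leStrip}}: Along the line, the pair $(U,W)$ with $W=U^\dg$ solves
\[
U'=-\mi UK,\qquad W'=\mi KW,\qquad K=aK_1+bK_2.
\]
We regard $A^\dg$ and $B^\dg$ in $K$ as blocks of $W$, so that the system is a complex polynomial one. If $\|U\|,\|W\|\le2$, then $\|K_1\|\le2$ and $\|K_2\|\le8$, and both right-hand sides have norm at most $16$. At real $\tau$ we have $\|U\|=\|W\|=1$. Picard iteration thus gives an analytic solution with norms at most $2$ in the disk of radius $1/16$ around each real $\tau$. These solutions agree on the overlaps, and the disks cover the strip.

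\subsection{Proof of Theorem~\ref{thInv}}\label{B3}

(i) Put $V_1=A^2-BB^\dg$, $V_2=DB^\dg-CA$ and
\[
R=\begin{pmatrix}I&A&0\\0&-C&I\end{pmatrix},\qquad
L_1=\begin{pmatrix}A&0\\-C&0\end{pmatrix},\qquad
L_2=\begin{pmatrix}V_1&0\\V_2&0\end{pmatrix}.
\]
Using~\eqref{cons} at the point $(x,t)$, and then~\eqref{blocks}, we find
\begin{align*}
RM&=\begin{pmatrix}A&V_1&0\\-C&V_2&0\end{pmatrix}=L_1R-\mi R_x,\\
RM^2&=\begin{pmatrix}V_1&V_1A-ABB^\dg-BB^\dg A^\dg&0\\V_2&V_2A+CBB^\dg+DB^\dg A^\dg&0\end{pmatrix}=L_2R-\mi R_t.
\end{align*}
Hence $Re^{-\mi(xM+tM^2)}$ solves the linear system
\begin{equation}\label{lin}
\mi\Lambda_x=L_1\Lambda,\qquad \mi\Lambda_t=L_2\Lambda.
\end{equation}
By~\eqref{blocks}, so does the column $(B;-D)$. Let $\Lambda$ be the propagator of~\eqref{lin} along the path $(0,0)\to(0,t)\to(x,t)$. Then
\begin{equation}\label{two}
\Lambda^{-1}R=R(0,0)\,e^{\mi(xM+tM^2)},\qquad
\Lambda^{-1}\begin{pmatrix}B\\-D\end{pmatrix}=\begin{pmatrix}B_0\\-D_0\end{pmatrix}.
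\end{equation}
The second block columns of $L_1$ and $L_2$ vanish. So $\Lambda$ and $\Lambda^{-1}$ both have second block column $(0;I)$, and their upper left blocks are inverse to each other. By the first relation in~\eqref{two}, the first block column of $\Lambda^{-1}$ is $(Y;Z)$. Thus $Y$ is invertible, and $Y_x=\mi YA$. The second relation gives $YB=B_0$ and $D=D_0+ZB$. Since $D_0=(\alpha_0,0)^T$, this proves~\eqref{qform}, and real analyticity follows from~\eqref{YZ}. Finally, $\|u_x\|^2=\|CB\|^2\le\|B\|^2=1-\|u\|^2$, which is~\eqref{bound}.

(ii) Fix $t$ and take $F$ from Proposition~\ref{prFlow}. By Eq.~\eqref{Ric}, the vector
\begin{equation}\label{psiF}
\psi=\psi_3\begin{pmatrix}-\mi\zeta F\\1\end{pmatrix},\qquad
\psi_{3,x}=\mi(k-\zeta u^\dg F)\psi_3,
\end{equation}
solves Eq.~\eqref{Laxx}. With $\psi_3=1$ at $x=0$, it is analytic in $k\in\Omega$ and satisfies $\psi^\dg\sigma_3\psi<0$. By~\eqref{sign}, $q_\alpha(\cdot,t)$ is generalized reflectionless. At $t=0$ its spectral function is $F_\alpha$ by Lemma~\ref{leReal}. The claim now follows from Proposition~\ref{prDir} and Lemma~\ref{leSchur}.

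(iii) We have just shown that each $q_\alpha$ has the stated property. Conversely, let $q$ have it. For each $t_0$ there is $\beta\in\mathcal A$ with $q(\cdot,t_0)=q_\beta(\cdot,0)$. Eq.~\eqref{Man} expresses $t$-derivatives through $x$-derivatives, so $\partial_t^nq(x,t_0)=\partial_t^nq_\beta(x,0)$ for all $n$. By Lemma~\ref{leStrip}, these numbers are bounded by $2\cdot16^nn!$. Hence $q$ is analytic in $t$, and comparison of the Taylor series at $t_0=0$ finishes the proof.

\section{Soliton solutions and their limits}

\subsection{Proof of Theorem~\ref{thSol}}\label{C1}

\textbf{Step 1: the determinants.} Let $\alpha\in\mathcal A_N$ with $N<\infty$. The first formula in~\eqref{det} is~\eqref{qform} written as a Schur complement. From $Y_x=\mi YA$ we get $\partial_x^2\log\det Y=\mi\tr A_x=\|B\|^2=1-\|u\|^2$, which is the second one.

\medskip\noindent
\textbf{Step 2: the limits as $x\to\pm\infty$.} We first show that, at every point $(x,t)$,
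\begin{equation}\label{ctrl}
y^\dg A=\eta y^\dg\ \text{ and }\ y^\dg B=0\quad\Longrightarrow\quad y=0.
\end{equation}
For fixed $y$ and $\eta$, Eqs.~\eqref{blocks} show that the pair $\big(y^\dg(A-\eta I),\,y^\dg B\big)$ satisfies homogeneous linear equations in $x$ and in $t$. If it vanishes at one point, it vanishes at $(0,0)$. Then $y=0$ by the spanning property in Lemma~\ref{leReal}.

Fix $t$. Since $\mi\tr A_x=\|B\|^2$ and $\|A\|\le1$, we have $\int_\R\|B\|^2dx\le2N$. So $A$ has limits $A_\pm$ as $x\to\pm\infty$. Also $B\to0$, because $B_x$ is bounded. Hence $S=A_\pm+A_\pm^\dg$, $G=A_\pm A_\pm^\dg$ and
\begin{equation}\label{fact}
\det(\eta^2I-\eta S+G)=\det(\eta I-A_\pm)\det(\eta I-A_\pm^\dg).
\end{equation}
Write $A=A_++\mi P$ with $P=\int_x^\infty BB^\dg\ge0$. The conservation of $G$ becomes
\[
\mi PA_+^\dg-\mi A_+P+P^2+BB^\dg=0.
\]
If $y^\dg A_+=\eta y^\dg$ with $y\neq0$, it follows that
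\[
2\,\Im\eta\;y^\dg Py=-\|Py\|^2-|B^\dg y|^2.
\]
The right-hand side is non-zero by~\eqref{ctrl}, so $\Im\eta<0$. The same argument with $A=A_--\mi\int_{-\infty}^xBB^\dg$ places the eigenvalues of $A_-$ in $\CC^+$. By~\eqref{fact}, the roots $\eta_j\in\CC^-$ are exactly the $N$ eigenvalues of $A_+$, and the $\eta_j^*$ are those of $A_-$. Since $\|A_+\|\le1$, we have $|\eta_j|\le1$.

The equation $B_x=-\mi AB$, with $A\to A_\pm$, now forces $B$ to decay exponentially at both ends. Since $u_x=-\mi CB$, the vector $u$ tends exponentially to unit vectors $u_\pm$. These do not depend on $t$, because $D_t$ is uniformly bounded and tends to $0$ as $x\to\pm\infty$.

\medskip\noindent
\textbf{Step 3: the scattering data.} Consider
\[
\Psi=e^{\mi\lambda x}\det(I-\zeta A)\begin{pmatrix}-\mi\zeta F\\1\end{pmatrix}.
\]
By~\eqref{blocks} and~\eqref{hid}, $\partial_x\log\det(I-\zeta A)=\mi\zeta B^\dg h=\mi\zeta(1-u^\dg F)$. As $\lambda+\zeta=k$, the vector $\Psi$ has the form~\eqref{psiF}, and it solves Eq.~\eqref{Laxx} for $0<|\zeta|<1$. Since $e^{-\mi\lambda x}\Psi$ is a polynomial in $\zeta$, it solves Eq.~\eqref{Laxx} for all $\zeta\ne0$. By Step~2, $e^{-\mi\lambda x}\Psi\to\det(I-\zeta A_\pm)v_\pm$ as $x\to\pm\infty$. For real $z\ne0,\pm1$ we thus have $\Psi=\det(I-\zeta A_\pm)\phi_\pm$, with non-zero determinants. So $q_\alpha(\cdot,t)$ is reflectionless, and
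\[
a_{33}(z)=\frac{\det(zI-A_+)}{\det(zI-A_-)}=\prod_{j=1}^N\frac{z-\eta_j}{z-\eta_j^*}.
\]
This gives~\eqref{a11} and shows that $q_\alpha$ is an $N$-soliton solution. By~\eqref{par}, $A_-=-JA_+J$, and so $a_{33}(0)=(-1)^N$. Letting $z\to0$ in $z\phi_-=a_{33}z\phi_+$ and using Lemma~\ref{leJost}, we obtain $u_-=(-1)^Nu_+$.

\medskip\noindent
\textbf{Step 4: the converse.} Let $q$ be any reflectionless potential. Define $\Phi(z)\in\CC P^2$ as the line spanned by $\phi_\pm(0,z)$ for $z\in\overline{\CC^\pm}\setminus\{0\}$. The two definitions agree for real $z\neq 0,\pm1$, and by continuity at $z=\pm1$. By Lemma~\ref{leJost}, $\Phi$ has limits at $0$ from both closed half-planes. They coincide, since both can be taken along the real axis. Thus $\Phi$ is continuous on $\CC$ and analytic off $\R$. By Morera's theorem in affine charts, it is analytic on $\CC$.

For $z\in\CC^\pm$ the solution $\phi_\pm$ decays exponentially at $\pm\infty$. By~\eqref{flux}, $\phi_\pm^\dg\sigma_3\phi_\pm$ is non-positive if $|z|>1$ and zero if $|z|=1$. So for $|z|\ge1$ the line $\Phi(z)$ is spanned by $(s(z)^T,1)^T$, where $\|s\|\le1$ with equality on $|z|=1$. In particular, the singularity of $\Phi$ at $\infty$ is removable, and $\Phi$ is rational.

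The solution with initial value $(s^T,1)^T$ satisfies Definition~\ref{defGR}. The spectral function $\mi s/\zeta$ is rational and has norm $1$ on $\partial\DD$. By Lemma~\ref{leSchur} and Theorem~\ref{thInv}(ii), $q=q_\alpha(\cdot,0)$ for a unique finite sequence $\alpha\in\mathcal A_N$. By Step~3, $N$ is the number of zeros of $a_{11}$. Theorem~\ref{thInv}(iii) extends this identification from potentials to solutions.

\subsection{The closure}\label{C2}

\textbf{Proof of Theorem~\ref{thLim}}: By~\eqref{rec} and~\eqref{Man}, the derivative $\partial_x^j\partial_t^lu(0,0)$ is a universal polynomial in the Taylor coefficients $c_0,\dots,c_{j+2l}$ of $F_\alpha$ and their conjugates.

By Lemma~\ref{leSchur}, $F_\alpha-F_{\alpha^{[N]}}=O(\zeta^N)$. So all derivatives of $q_\alpha-q_{\alpha^{[N]}}$ of order less than $N/2$ vanish at the origin. Restrict this difference to a line $(a\tau,b\tau)$ with $|a|+|b|=1$. By Lemma~\ref{leStrip}, it is analytic and bounded by $4$ in the strip $|\Im\tau|<1/16$. The function $\tanh(4\pi\tau)$ maps this strip conformally onto $\DD$, and the Schwarz lemma gives~\eqref{rate}.

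Next, let $F_{\alpha^{(n)}}\to F_\alpha$ in $\mathcal S$. Then all derivatives of $q_{\alpha^{(n)}}$ at the origin converge to those of $q_\alpha$. By Lemma~\ref{leStrip} and Montel's theorem, $q_{\alpha^{(n)}}\to q_\alpha$ on each line through the origin. By~\eqref{blocks}, every derivative of $u$ is a polynomial in the blocks of $U$ and $U^\dg$, so it is bounded independently of $\alpha$, $x$ and $t$. By the Arzel\`a--Ascoli theorem, the convergence holds in $C^\infty(\R^2)$.

Thus $F_\alpha\mapsto q_\alpha$ is continuous, and it is injective by Theorem~\ref{thInv}(ii). As $\mathcal S$ is compact, this map is a homeomorphism onto a compact set. That set contains all soliton solutions by Theorem~\ref{thSol}, so (a) implies (b). Theorem~\ref{thSol} and~\eqref{rate} show that (b) implies (a). Theorem~\ref{thInv} shows that (b) implies (c). If (c) holds, then $q(\cdot,0)=q_\alpha(\cdot,0)$ for some $\alpha$. By Eq.~\eqref{Man}, all $t$-derivatives of $q$ and $q_\alpha$ agree at $t=0$, and analyticity gives $q=q_\alpha$.

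\medskip\noindent
\textbf{Proof of Corollary~\ref{coLim}}: If $a_{13}=a_{23}=0$ for real $|z|>1$, the argument of Step~4 above, restricted to $|z|>1$, shows that $q$ is generalized reflectionless. Conversely, let $\psi$ be as in Appendix~\ref{A2}, with $\psi_3\ne0$. By the uniqueness of the Weyl eigenfunction, $\psi$ is proportional to $\phi_\pm$ for $z\in\CC^\pm$, $|z|>1$. By continuity, $\phi_-$ is proportional to $\phi_+$ for real $|z|>1$.

\subsection{Proof of Proposition~\ref{prRW}}\label{C3}

Definition~\ref{defGR} is unaffected by a constant unitary transformation of $u$. We may therefore use $u=(q(x,t),q(-x,t))^T$ in the Lax pair.

\medskip\noindent
\textbf{The plane wave.} Direct substitution shows that
\begin{equation}\label{psiw}
\psi=e^{\mi(w-k)x+\mi(w^2-2k^2+4a^2-1)t}
\Big(\frac{-\mi u_1}{w+\kappa},\frac{-\mi u_2}{w-\kappa},1\Big)^T,\qquad
2k(w)=w+\frac{a^2}{w+\kappa}+\frac{a^2}{w-\kappa},
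\end{equation}
solves~\eqref{Lax}. Put $\Sigma(w)=a^2|w+\kappa|^{-2}+a^2|w-\kappa|^{-2}$ and $\mathcal W=\{w:\Sigma(w)<1\}$. On $\mathcal W$ we have $\psi^\dg\sigma_3\psi<0$. Since $2\,\Im k=(1-\Sigma)\Im w$, the set $k(\partial\mathcal W)$ is real. For distinct $w\in\mathcal W$ and $w'\in\overline{\mathcal W}$, the Cauchy--Schwarz inequality gives
\[
2\,\frac{k(w)-k(w')}{w-w'}=1-\sum_\pm\frac{a^2}{(w\pm\kappa)(w'\pm\kappa)}\ne0.
\]
So $k$ is injective on $\mathcal W$, and $k(\mathcal W)$ does not meet $k(\partial\mathcal W)$.

On the real axis $2k'=1-\Sigma$. Hence $k(\mathcal W)$ contains $\R\setminus[-k_c,k_c]$, and $k(\partial\mathcal W)\subset[-k_c,k_c]$. The map $k$ is proper on $\overline{\mathcal W}$, so $k(\mathcal W)\setminus[-k_c,k_c]$ is open and closed in the connected set $\CC\setminus[-k_c,k_c]$. Therefore $k$ has an analytic inverse $w(k)\in\mathcal W$ on that set.

If $k_c\le1$, then~\eqref{sign} shows that $q_{\rm pw}(\cdot,0)$ is generalized reflectionless, and $q_{\rm pw}\in\mathcal K$ by Theorem~\ref{thLim}. If $k_c>1$, then $w(k)$ has a square-root branch point at $k_c\in\Omega$. So does the ratio $\psi_1/\psi_3$ of the Weyl eigenfunction, and $q_{\rm pw}\notin\mathcal K$ by Proposition~\ref{prDir}.

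\medskip\noindent
\textbf{The rogue wave.} We use the standard Darboux transformation (see, e.g., Ref.~\cite{LZG}). Let $y$ solve~\eqref{Lax} at a non-real $k_0$, with $y^\dg\sigma_3y\ne0$ everywhere. Then
\begin{equation}\label{DT}
\tilde u=u+2\mi(k_0-k_0^*)\frac{y_3^*}{y^\dg\sigma_3y}\begin{pmatrix}y_1\\y_2\end{pmatrix}
\end{equation}
solves the Manakov system, and the matrix
\[
\mathcal D=(k-k_0^*)I-(k_0-k_0^*)\frac{yy^\dg\sigma_3}{y^\dg\sigma_3y}
\]
maps solutions of the Lax pair for $u$ to those for $\tilde u$.

Take $\nu>0$ as in~\eqref{rw}, and put $\delta=\kappa^2-\nu^2$. Then $2a^2\delta=(\kappa^2+\nu^2)^2$, which means that $k'(\mi\nu)=0$. Also $k_0:=k(\mi\nu)=-\mi\nu^3/\delta$. Hence $y=\partial_w\psi-\frac{\mi}{2\nu}\psi$, evaluated at $w=\mi\nu$, solves~\eqref{Lax} at $k_0$. Up to a scalar factor, which cancels in $\tilde u$ and $\mathcal D$,
\[
y_{1,2}=\frac{-\mi u_{1,2}}{\mi\nu\pm\kappa}\Big(\chi-\frac1{\mi\nu\pm\kappa}\Big),\qquad
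y_3=\chi:=\mi x-2\nu t-\frac{\mi}{2\nu}.
\]
This gives
\[
y^\dg\sigma_3y=\frac{2\nu^2|\chi|^2+2\nu\,\Im\chi+1}{\delta}=\frac{\Delta}{2\delta}>0,\qquad
\Delta=1+4\nu^2x^2+16\nu^4t^2.
\]
Substituting into~\eqref{DT} and using $|\chi|^2=\Delta/(4\nu^2)-x/\nu$, we obtain
\[
\tilde u=\Big(\frac{\kappa-\mi\nu}{\kappa+\mi\nu}\,q_{\rm rw}(x,t),\
\frac{\kappa+\mi\nu}{\kappa-\mi\nu}\,q_{\rm rw}(-x,t)\Big)^T.
\]
The constant factors have modulus $1$, so $q_{\rm rw}$ is a real analytic solution of Eq.~\eqref{NLS}.

The matrix $\mathcal D$ is bounded in $x$, entire in $k$, and invertible for $k\ne k_0,k_0^*$. If $k_c\le1$, then $\mathcal D\psi$ with $w=w(k)$ satisfies Definition~\ref{defGR} for $\tilde u$. By Theorem~\ref{thLim}, $q_{\rm rw}\in\mathcal K$.

\end{document}
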